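\documentclass[12pt,onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\Sm}{\mathbf{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\CN}{\mathcal{CN}}

\title{Secrecy Capacity of Fading Interference Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the ergodic $K$-user Gaussian interference channel, $K\ge3$, with confidential messages or with an external eavesdropper whose channel state is unknown. Earlier characterizations of these networks concern only their secure degrees of freedom. We determine the secrecy capacity per user at every signal-to-noise ratio $\rho$, up to an error that does not depend on $\rho$. It is $\frac{K-1}{2K-1}\log(1+2\rho)$ with confidential messages and $\frac{K-1}{2K}\log(1+2\rho)$ against a fast fading eavesdropper. The error is bounded by an absolute constant under Rayleigh fading. Under phase fading it is at most $3\log(2K)/K$ bits, and we also find the whole confidential capacity region within two bits per user. When the eavesdropper's gains are constant over blocks, the known converse method does not apply. For this case we prove a dimension-free entropy inequality for projections of random vectors with small doubling. It shows that, for $K\ge28$ and every block length, the second formula holds with an additional error of order $(\log\log\rho)/K$.
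\end{abstract}

\section{Introduction}

Wyner's wiretap channel~\cite{Wyner} and its Gaussian version~\cite{LH} show that noise can protect a message. On a single-antenna link, however, the protected rate stays bounded as the signal-to-noise ratio (SNR) $\rho$ grows. Koyluoglu, El Gamal, Lai and Poor~\cite{KELP} found that interference removes this ceiling. They added random binning to the alignment scheme of Cadambe and Jafar~\cite{CJ}. This gave each of $K$ users $\frac{K-2}{2K-2}$ secure degrees of freedom (DoF) with confidential messages. It gave $\frac{K-2}{2K}$ against a block fading eavesdropper whose channel state information (CSI) is unavailable.

Later work sharpened these values by aligning jamming signals as well. Xie and Ulukus showed that $\frac{K-1}{2K-1}$ is optimal with confidential messages or a known eavesdropper~\cite{XU}, and found the DoF region~\cite{XUregion}. Mukherjee, Xie and Ulukus obtained $\frac{K-1}{2K}$ for an unknown eavesdropper~\cite{MXU}.

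Two questions remain. The first is the capacity itself. A DoF result leaves an unspecified $o(\log\rho)$ term, and the schemes above align their signals only asymptotically. Secure rates at finite SNR have been obtained in related settings from ergodic alignment~\cite{KKE,BU} and from lattice codes~\cite{BSP}. We know of no bounds for the $K$-user networks of~\cite{KELP} that stay a bounded distance apart.

The second question concerns block fading, which is the eavesdropper model of~\cite{KELP}. The theorem of~\cite{MXU} is stated for independent fading and for fixed gains, and its converse uses the aligned images bound of Davoodi and Jafar~\cite{DJ}. That bound requires the unknown gains to have a joint density over time, so it excludes gains that repeat. Repetition is known to change the DoF of other networks~\cite{DJcoh}.

We address both questions. Our answer is that the DoF formulas hold at every SNR once $\log\rho$ is replaced by $\log(1+2\rho)$. There are three ingredients.

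The first is an exact alignment of messages and jamming over $2K-1$ or $2K$ channel uses. As in ergodic alignment~\cite{NGJV}, we group fading blocks whose cross gains agree. We choose the groups so that each direct link acts as an all-pass filter, with a different pole for each user.

The second is a converse for a fast eavesdropper. With three or more independent transmitters, it avoids the $\log\log\rho$ loss of the aligned images bound.

The third is a converse for a slow eavesdropper. Here one must compare the entropy of a vector $B$ with those of the combinations $A+sB$, uniformly in the dimension. For arbitrary pairs $(A,B)$ this is the subject of the arithmetic Kakeya conjecture~\cite{GR}. We observe that the inputs of a good code gain little entropy when added to an independent copy. We then prove a comparison whose loss is \emph{linear} in this gain, which is what an exact converse needs.

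Section II gives the model. Sections III and IV treat confidential messages and the external eavesdropper, and Section V concludes. The supporting lemmas are stated and proved in the appendices.

\section{System Model}

\subsection{The Confidential Messages Scenario}

Let $K\ge3$ and $\Kc=\{1,\dots,K\}$. Receiver $i$ observes\footnote{Logarithms are to base $2$. Bold letters denote matrices or sequences of length $n$, and products of sequences are taken symbol by symbol. Constants implied by $O(\cdot)$ are absolute.}
\[
Y_i(t)=\sum_{k\in\Kc}h_{ik}(t)X_k(t)+Z_i(t),\qquad t=1,\dots,n,
\]
with independent $\CN(0,1)$ noise. The gains are constant on blocks of $n_1\ge1$ symbols. A block may be a time interval or a frequency slot. Across links and blocks, the gains are independent copies of a circularly symmetric variable $h$ with
\[
\E|h|^2=1,\qquad \beta\triangleq\E\log^+|h|^{-2}<\infty .
\]
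Since $\E\log|h|^2\le0$, we also have $\E\log^+|h|^2\le\beta$. Phase fading ($|h|=1$) has $\beta=0$, and Rayleigh fading has $\beta<1.15$. Put
\[
C\triangleq\log(1+2\rho),\qquad \gamma\triangleq\frac{3\log 2K}{K}+3\beta .
\]

All nodes know the collection $\Hm$ of these gains. Our codes use this knowledge causally, and our converses allow it in advance. Transmitter $k$ has a uniform message $W_k$ of rate $R_k$ and private randomness, all mutually independent. It obeys $\E\|\X_k\|^2\le n\rho$.

A rate tuple is achievable if it is approached by codes for which each receiver decodes its own message with vanishing error probability and
\[
\tfrac1n I(W_{\Kc-i};\Y_i\mid\Hm)\to0\qquad\text{for all }i .
\]
The codes below make the leakage vanish even without the factor $1/n$. We write $C_{\rm cm}$ for the largest $R$ such that $(R,\dots,R)$ is achievable.

\subsection{The External Eavesdropper Scenario}

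An eavesdropper now observes
\[
Y_e(t)=\sum_{k\in\Kc}g_k(t)X_k(t)+Z_e(t).
\]
Its gains and noise are $\CN(0,1)$, independent of each other and of $\Hm$. The eavesdropper is \emph{fast} if its gains are redrawn at every symbol. It is \emph{slow} if they are redrawn together with the blocks of $\Hm$, as in~\cite{KELP}. Unless stated otherwise, only the eavesdropper knows the collection $\Hm_e$ of its gains. The secrecy requirement becomes
\[
\tfrac1n I(W_\Kc;\Y_e\mid\Hm,\Hm_e)\to0 ,
\]
and $C_{\rm ee}$ denotes the largest achievable symmetric rate.

\section{The $K$-User Fading Interference Channel with Confidential Messages}

The idea is easiest to see for $K=3$. Over five channel uses, each transmitter sends two message symbols and one jamming symbol inside a common three-dimensional subspace. The cross links preserve this subspace. Each direct link moves the two message symbols out of it and keeps the jamming symbol inside. Every receiver therefore sees its own message in two clean dimensions, while three jamming symbols fill the other three. For large $K$, the main task is to keep this construction well conditioned.

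\begin{theorem}\label{thm:cm}
For all $K\ge3$, $n_1\ge1$ and $\rho>0$,
\[
\Big|C_{\rm cm}-\frac{K-1}{2K-1}\log(1+2\rho)\Big|\le\gamma .
\]
\end{theorem}

\begin{IEEEproof}
By Lemma~\ref{lem:code}, we may work with the $L$-symbol extended channel
\begin{equation}\label{eq:ext}
\bar\Y_i=\sum_k h_{ik}\D_{ik}\bar\X_k+\bar\Z_i ,
\end{equation}
where the unitary diagonal matrices $\D_{ik}$ are ours to choose. Each input consists of Gaussian message streams $\tilde\X_k$ and Gaussian jamming streams. Informations are conditioned on the gains.

\emph{Alignment.} Let $\zeta=e^{\pi\sqrt{-1}/K}$, and label $2K$ slots by the powers $z$ of $\zeta$. A function $p$ of $z$ stands for the vector $(p(z)/\sqrt{2K})_z$, so that $1,z,\dots,z^{2K-1}$ are orthonormal. Let $\Vc$ be the space of polynomials of degree less than $K$. Then $\Vc^\perp=z^K\Vc$.

Put $r=2^{-1/K}$ and $a_k=r\zeta^{2k}$, so that $a_k^K=1/2$. Take $\D_{ik}=\mathbf I$ for $i\ne k$, and let $\D_{kk}$ be multiplication by
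\[
z^K\,\frac{1-\bar a_kz}{z-a_k},
\]
which has modulus one. Define
\[
u_k=\sum_{j=0}^{K-1}\bar a_k^{\,j}z^j=\frac{1-z^K/2}{1-\bar a_kz},\qquad
v_k=\sum_{j=0}^{K-1}a_k^{K-1-j}z^j=\frac{z^K-1/2}{z-a_k}.
\]
Both have squared norm at most $K$. Let $\hat u_k$ and $\hat v_k$ be their unit multiples.

The orthogonal complement of $u_k$ in $\Vc$ is $\Mc_k=\{p\in\Vc:p(a_k)=0\}$. The matrix $\D_{kk}$ maps $(z-a_k)z^j$ to $z^K(1-\bar a_kz)z^j$. For $j\le K-2$, this image lies in $z^K\Vc$ and is orthogonal to $z^Kv_k$. Using also $z^{2K}=1$, we get
\begin{equation}\label{eq:align}
\D_{kk}u_k=v_k\in\Vc,\qquad \D_{kk}\Mc_k\subset z^K\Vc,\qquad \D_{kk}\Mc_k\perp z^Kv_k .
\end{equation}

User $k$ sends $K-1$ message streams on an orthonormal basis of $\Mc_k$ and one jamming stream on $\hat u_k$, each with power $2\rho$. Its input is white on $\Vc$, so it has power $\rho$ in each slot. \emph{The slot $z=\zeta$ is not transmitted}, and hence $L=2K-1$.

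\emph{Decoding.} With all $2K$ slots, receiver $k$ could project on $\Vc^\perp$ and obtain $(K-1)\E\log(1+2\rho|h|^2)\ge(K-1)(C-\beta)$ bits. By~\eqref{eq:align}, its whole noiseless signal is orthogonal to $z^K\hat v_k$. Since $|v_k(\zeta)|\ge3/4$, the missing coordinate of this unit vector has squared modulus at least $9/(32K^2)\ge(2K)^{-2}$. Lemma~\ref{lem:gauss}(a) gives
\begin{equation}\label{eq:dec}
I(\tilde\X_k;\bar\Y_k)\ge(K-1)(C-\beta)-2\log2K .
\end{equation}

\emph{Leakage.} Give receiver $i$ the missing slot and its own message streams. The remaining signal lies in $\Vc$, and its jamming directions are $\hat v_i$ and $\hat u_k$ for $k\ne i$.

In the monomial basis $u_k=\mathbf Rf_k$, where $\mathbf R={\rm diag}(r^j)$ and the vectors $f_k=(\zeta^{-2kj})_j$ are orthogonal with squared norm $K$. The coefficient of $f_i$ in $\mathbf R^{-1}v_i$ has modulus $\frac1K\sum_jr^{K-1-2j}\ge1$. Therefore
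\begin{equation}\label{eq:det}
\big|\det[\hat v_i,(\hat u_k)_{k\ne i}]\big|^2\ge\big|\det[(\hat u_k)_k]\big|^2\ge(\det\mathbf R)^2=2^{1-K}.
\end{equation}
Lemma~\ref{lem:gauss}(b), with $d=K$ and $\lambda=2^{1+\beta}$, bounds the leakage by $K(\log2K+\beta)$. By Lemma~\ref{lem:code}(b), this cost is shared among $K-1$ users. Since $K/(K-1)\le3/2$, it follows from~\eqref{eq:dec} that
\begin{equation}\label{eq:cmlow}
C_{\rm cm}\ge\frac{K-1}{2K-1}\,C-\frac{3.5\log2K}{2K-1}-\beta .
\end{equation}

\emph{Converse.} For a random sequence $\A$ and independent unit noise $\Z$, let
\[
J(\A)=\tfrac1nI(\A;\A+\Z\mid\text{all gains}),
\]
and put $x_k=J(\X_k)$. Terms that vanish as $n\to\infty$ are omitted from now on. Lemma~\ref{lem:basic} gives, for every $j$,
\[
\sum_kR_k\le\sum_{k\ne j}x_k+(2K+1)\beta,\qquad x_k\le C-R_j+3\beta\quad(k\ne j).
\]
Hence
\begin{equation}\label{eq:cmup}
\sum_kR_k+(K-1)R_j\le(K-1)C+(5K-2)\beta .
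\end{equation}
With equal rates this gives $C_{\rm cm}\le\frac{K-1}{2K-1}C+3\beta$.
\end{IEEEproof}

The result extends to unequal rates. The DoF region found in~\cite{XUregion} is
\[
\mathcal D=\Big\{d\ge0:\ d_i+d_j\le1,\ \ \sum_kd_k+(K-1)d_j\le K-1\ \text{ for all }i\ne j\Big\}.
\]

\begin{theorem}\label{thm:region}
With confidential messages, every achievable tuple lies in $(C+7\beta)\mathcal D$. For every $d\in\mathcal D$, the rates $R_k=(Cd_k-2-2\beta)^+$ are achievable.
\end{theorem}

\begin{IEEEproof}
Parts (a) and (b) of Lemma~\ref{lem:basic} give $R_i+R_j\le C+4\beta$. Together with~\eqref{eq:cmup}, this proves the outer bound.

For the inner bound we need one more design. Choose a leading user, say user $1$, and a set $\Sc$ of $m\ge1$ other users who only jam. Label $L=m+1$ slots by the $L$th roots of unity. User $1$ sends message streams on $z,\dots,z^m$. Every other user sends one stream on the constant function. All streams have power $\rho$.

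At each receiver $i\ne1$, let the link from the $l$th jammer multiply by $z^l$, and let the links from users outside $\Sc\cup\{1,i\}$ multiply by $z$. All other $\D_{ik}$ equal $\mathbf I$.

Each desired stream arrives alone in its direction and carries at least $C-1-\beta$ bits. Each unintended message stream shares its direction with a jamming stream. Even given all other message streams, it leaks at most $\E\log(1+|h|^2/|h'|^2)\le1+\beta$ bits, where $h'$ is a copy of $h$. By independence, the leakage of any set of streams is at most the sum of these amounts. Lemma~\ref{lem:code}(a) thus proves the claim at the point where user $1$ has $\frac m{m+1}$, the jammers have $0$, and the others have $\frac1{m+1}$. By~\eqref{eq:cmlow}, the claim also holds when all coordinates equal $\eta=\frac{K-1}{2K-1}$.

It remains to dominate each $d\in\mathcal D$ by time sharing. Let $d_1$ be its largest coordinate. If $d_1\le\eta$, the symmetric point suffices.

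If $\eta<d_1<1/2$, write $d_1=\theta\eta+(1-\theta)/2$. The constraint with $j=1$ reads $\sum_k(d_1-d_k)\ge(1-\theta)/2$. Choose $0\le e_k\le d_1-d_k$ with sum $(1-\theta)/2$. Use the symmetric point for a fraction $\theta$ of the time, and a design with $\Sc=\{k\}$ for a fraction $2e_k$. User $k$ obtains $d_1-e_k\ge d_k$.

If $d_1\ge1/2$, put $v=1-d_1>0$. The numbers $1-d_k/v$, $k\ge2$, lie in $[0,1]$ and sum to at least $d_1/v\ge1$. Choose $0\le t_k\le1-d_k/v$ with sum $d_1/v$. Lay arcs of lengths $t_k$ end to end around a circle of length one, and let $\Sc$ be the set of arcs covering a uniform point. Then $\Sc$ is nonempty and $\Pr(k\in\Sc)=t_k$. Use the design $\Sc$ for a fraction $v(|\Sc|+1)\Pr(\Sc)$ of the time. These fractions sum to one. User $1$ obtains $d_1$, and user $k$ obtains $v(1-t_k)\ge d_k$.
\end{IEEEproof}

\section{The $K$-User Fading Interference Channel with an External Eavesdropper}

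An eavesdropper whose CSI is known can be treated like one more unintended receiver.

\begin{corollary}\label{cor:known}
If the gains of a slow eavesdropper are known to all nodes, then $\big|C_{\rm ee}-\frac{K-1}{2K-1}\log(1+2\rho)\big|\le\gamma$.
\end{corollary}

\begin{IEEEproof}
Use the design of Theorem~\ref{thm:cm}, grouping blocks in which the eavesdropper's gains also agree. Since $\E\log|g_k|^2>-1$, inequality~\eqref{eq:det} and Lemma~\ref{lem:gauss}(b) bound the leakage by $K\log4K$. Each user's share is at most $\frac32\log2K$, so the rate in~\eqref{eq:cmlow} is achievable.

For the converse, put $y_e=J(\sum_kg_k\X_k)$. Properties~\eqref{eq:sum} and~\eqref{eq:scale} of $J$ give $y_e\ge x_1-2$. Parts (a) and (d) of Lemma~\ref{lem:basic} then give $(2K-1)R\le(K-1)C+(4K-3)\beta+\log(4K+4)$.
\end{IEEEproof}

Without this CSI, the jamming must fill the eavesdropper's entire space. For $K=3$ we use six slots, and each transmitter sends two message symbols and two jamming symbols. The six jamming symbols occupy four dimensions at each receiver and all six at the eavesdropper. This gives $1/3$ DoF per user.

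\begin{theorem}\label{thm:ee}
Let the eavesdropper's CSI be unknown, and let $K\ge3$, $n_1\ge1$ and $\rho>0$.
\begin{enumerate}
\item[(a)] For a fast or a slow eavesdropper, $C_{\rm ee}\ge\frac{K-1}{2K}\log(1+2\rho)-\gamma$. The same codes keep every message confidential from the other receivers.
\item[(b)] For a fast eavesdropper, $C_{\rm ee}\le\frac{K-1}{2K}\log(1+2\rho)+\gamma$.
\item[(c)] For a slow eavesdropper and $K\ge28$,
\[
C_{\rm ee}\le\frac{K-1}{2K}\log(1+2\rho)+\gamma+\frac{O(\beta+\log(2+C))}{K}.
\]
\end{enumerate}
In particular, for $K\ge28$ and every $n_1$, each user has exactly $\frac12-\frac1{2K}$ secure DoF in the block fading model of~\cite{KELP}.
\end{theorem}

\begin{IEEEproof}
(a) Keep the matrices $\D_{ik}$ of Theorem~\ref{thm:cm} and use all $L=2K$ slots. User $k$ sends $K-1$ message streams on an orthonormal basis of $z\Mc_k$, and two jamming streams on $\hat u_k$ and $z\hat u_k$. Each stream has power $P=2K\rho/(K+1)$. By~\eqref{eq:align}, all interference and jamming at a receiver lie in the span of $1,\dots,z^K$.

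\emph{Decoding.} The desired signal at receiver $k$ lies in $z^{K+1}\Vc$ and is orthogonal to $z^{K+1}\hat v_k$. Among the monomials spanning this space, only $z^{2K}=1$ suffers interference. Its coefficient in $z^{K+1}\hat v_k$ has squared modulus at least $1/K$, so by Lemma~\ref{lem:gauss}(a) discarding it costs at most $\log K$. Hence
\[
I(\tilde\X_k;\bar\Y_k)\ge(K-1)\E\log(1+P|h|^2)-\log K\ge(K-1)(C-\beta)-\log eK .
\]

\emph{Leakage to receiver $i$.} Take the jamming directions $z\hat v_i$ and $z\hat u_k$ for $k\ne i$, together with one $\hat u_j$ with $j\ne i$. Only the last has a constant term, and that term is at least $K^{-1/2}$. By~\eqref{eq:det}, the squared determinant of these vectors is at least $2^{1-K}/K\ge4^{-K-1}$. Lemma~\ref{lem:gauss}(b) bounds the leakage by $(K+1)(\log4K+\beta)$.

\emph{Leakage to the eavesdropper.} Its jamming matrix $\B$ has the $2K$ columns $g_k(z)\hat u_k(z)$ and $g_k(z)z\hat u_k(z)$, where the $g_k(z)$ are independent. The determinant is affine in each $g_k(z)$. For circularly symmetric $g$, Jensen's formula gives
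\[
\E\log|a+bg|\ge\max\{\log|a|,\E\log|bg|\}.
\]
Applying this to one variable at a time, we may bound $\E\log|\det\B|$ from below by keeping any single monomial.

Keep $\prod_kg_k(\zeta^{2k})g_k(\zeta^{2k+1})$. Its coefficient is, up to sign, a product of $K$ minors of modulus
\[
\frac{|u_k(\zeta^{2k})|\,|u_k(\zeta^{2k+1})|\,|1-\zeta|}{2K\|u_k\|^2}.
\]
Here $u_k(\zeta^{2k})=\sum_jr^j\ge\|u_k\|^2$ and $|u_k(\zeta^{2k+1})|=\frac32/|1-r\zeta|$. Also $|1-r\zeta|\le\frac32|1-\zeta|$, because $1-r\le1/K\le|1-\zeta|/2$. Each minor is thus at least $1/(2K)$, and $\E\log|\det\B|^2\ge-2K\log4K$. Lemma~\ref{lem:gauss}(b) bounds the leakage by $4K\log2K$.

The two leakages are shared among $K-1$ and $K$ users respectively. Lemma~\ref{lem:code}(b) therefore applies with $b=4\log2K+2\beta$, and gives
\[
2KC_{\rm ee}\ge(K-1)C-6\log2K-(K+1)\beta .
\]

(b), (c) Consider codes of symmetric rate $R$, and define the slack of user $k$ by
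\begin{equation}\label{eq:slack}
\delta_k=C-R-x_k+3\beta .
\end{equation}
It is nonnegative by Lemma~\ref{lem:basic}(a). With $y_e=J(\sum_kg_k\X_k)$, Lemma~\ref{lem:basic}(d) reads
\[
2KR\le KC-\Big(y_e+\sum_k\delta_k\Big)+4K\beta+\log(K+1).
\]
For a fast eavesdropper, Lemma~\ref{lem:fast} shows that the bracket is at least $C-5$. For a slow one, Lemma~\ref{lem:slow} shows that it is at least $C-O(\beta+\log(2+C))$. Dividing by $2K$ proves both claims.
\end{IEEEproof}

Under phase fading, the sum capacity without secrecy is $\frac K2C$~\cite{NGJV,Jafar}. The results above therefore give the price of secrecy for the \emph{whole network}, within $3\log2K$ bits at every SNR. Confidentiality, or a known eavesdropper, costs $\frac{K}{4K-2}C$, which is about half the rate of one user. An unknown fast eavesdropper costs $\frac12C$, the rate of one user. For $K\ge28$, knowing that the eavesdropper fades slowly recovers no DoF.

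\section{Conclusions}

We have determined the symmetric secrecy capacity of the fading interference networks of~\cite{KELP} up to small additive errors. With confidential messages or a fast eavesdropper the error is independent of the SNR, and under phase fading it vanishes as the network grows.

Three limitations remain. For a slow eavesdropper we have not proved a matching converse when $K<28$, and we do not know whether the $\log\log\rho$ term is needed. Under Rayleigh fading our error per user is bounded but does not vanish. Finally, as with any ergodic alignment, the codes span a very large number of fading blocks.

\appendices

\section{Lemma~\ref{lem:code}}

A \emph{design} of length $L$ consists of unitary diagonal matrices $\D_{ik}$ and inputs $\bar\X_k$ with $\E\|\bar\X_k\|^2\le L\rho$. Each input is a linear function of independent Gaussian message streams $\tilde\X_k$ and jamming streams. The receivers observe~\eqref{eq:ext}. The eavesdropper observes $\bar\Y_e=\sum_k\mathbf G_k\bar\X_k+\bar\Z_e$. Here $\mathbf G_k$ is diagonal with independent $\CN(0,1)$ entries, except that $\mathbf G_k=g_k\mathbf I$ in the setting of Corollary~\ref{cor:known}.

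An \emph{adversary} has a set $\Ac$ of protected users and an observation $O$. For receiver $i$ these are $\Kc-i$ and $(\bar\Y_i,\tilde\X_i)$. For the eavesdropper they are $\Kc$ and $\bar\Y_e$.

\begin{lemma}\label{lem:code}
Fix a design and a collection of adversaries.
\begin{enumerate}
\item[(a)] Suppose that $b_k\ge0$ and $I(\tilde\X_\Sc;O)\le\sum_{k\in\Sc}b_k$ for every adversary and every $\Sc\subseteq\Ac$. Then the rates $(I(\tilde\X_k;\bar\Y_k)-b_k)^+/L$ are achievable, with secrecy from all of them.
\item[(b)] Suppose that $I(\tilde\X_k;\bar\Y_k)\ge I_0$ for all $k$ and $I(\tilde\X_\Ac;O)\le|\Ac|b$ for every adversary. Then the symmetric rate $(I_0-b)^+/L$ is achievable.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
The matching follows~\cite{NGJV}, the binning bound is of the type used in~\cite{YA}, and the symmetrization is that of~\cite{KELP}.

\emph{Matching.} Quantize each gain by its phase, into $q$ equal sectors, and by its modulus, into steps of $1/q$ up to $q$ and one overflow class. This divides the gain matrices into finitely many cells. Round the phases of the $\D_{ik}$ to multiples of $2\pi/q$. Multiplying the gains by the $l$th rounded diagonal entries then permutes the cells and preserves their probabilities.

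As part of the code, draw $N$ independent cells from the fading law. Each requests $L$ blocks, one in each of its $L$ images. Assign every arriving block to the first open request for its cell, and stay silent if there is none. By the law of large numbers, $(1+\epsilon)NL$ blocks meet all requests with probability tending to one. An unmet request counts as a decoding error and can only reduce the leakage.

We obtain $N$ uses of a memoryless channel with known state, each made of $n_1$ extended symbols. As $q\to\infty$, its gains converge in law to those of the design. Its mutual informations are means of continuous functions of the gains with logarithmic growth, and the second moments of the gains are fixed. So these informations converge too. Gains unknown to the network play no part in the matching and are independent across the $L$ blocks.

\emph{Binning.} Give user $k$ an i.i.d.\ Gaussian codebook for $\tilde\X_k$, with $M_k=2^{Nn_1(b_k+\epsilon)}$ words per message. It picks one of these words uniformly and adds fresh jamming. For large $q$, single-user decoding succeeds at rates arbitrarily close to those claimed.

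For an adversary, let $\imath_\Sc$ be the information density between the transmitted words of the users in $\Sc$ and the observation. The leakage is at most the mean divergence of the observation's law, given the protected messages and codebooks, from its law under i.i.d.\ inputs. Apply Jensen's inequality over the words not transmitted, and group the index tuples by the set $\Sc$ on which they agree with the true one. The mean leakage is then at most
\[
\E\log\Big(1+\sum_{\emptyset\ne\Sc\subseteq\Ac}\frac{2^{\imath_\Sc}}{\prod_{k\in\Sc}M_k}\Big).
\]
The logarithm of each summand is a sum of $N$ i.i.d.\ terms with negative mean. These terms have a finite exponential moment of some positive order, because the channel is conditionally Gaussian and the gains have finite variance. The inequality $\ln(1+\sum t_j)\le\sum t_j^s/s$, with $s>0$ small, shows that the bound tends to zero. Markov's inequality and the law of large numbers now give one code meeting all error, leakage and power requirements. This proves (a).

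For (b), permute the users' roles uniformly at random in each of the $N$ uses. Then $I(\tilde\X_\Sc;O)$ depends only on $|\Sc|$. It is convex in $|\Sc|$, since by independence $I(\tilde\X_k;O\mid\tilde\X_\Sc)$ grows with $\Sc$. Hence it is at most $|\Sc|b$, and (a) applies.
\end{IEEEproof}

\section{Lemma~\ref{lem:gauss}}

\begin{lemma}\label{lem:gauss}
Let $\bar\Y$ be a $d$-dimensional observation made of Gaussian message streams, Gaussian jamming streams and unit white noise.
\begin{enumerate}
\item[(a)] If the noiseless signal is orthogonal to a unit vector $\nu$, then deleting coordinate $l$ reduces the information about any set of streams by at most $\log|\nu_l|^{-2}$.
\item[(b)] Suppose that the mean signal energy is at most $dKP$ and the jamming covariance is at least $P\B\B^*$. Here $\B$ is a $d\times d$ matrix with $\E\log|\det\B|^2\ge-d\log\lambda$ for some $\lambda\ge1$. Then the information about the message streams is at most $d\log K\lambda$.
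\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) The variable $\nu^*\bar\Y/\bar\nu_l$ is coordinate $l$ plus a function of the other coordinates. It is pure noise of variance $|\nu_l|^{-2}$. So the conditional entropy of coordinate $l$, given the others, exceeds that of its own noise by at most $\log|\nu_l|^{-2}$.

(b) The information is at most $d\log(1+KP)-\E\log\det(\mathbf I+P\B\B^*)$. Minkowski's determinant inequality gives $\det(\mathbf I+P\B\B^*)^{1/d}\ge1+P|\det\B|^{2/d}$. By convexity of $s\mapsto\log(1+P2^s)$, the subtracted term is at least $d\log(1+P/\lambda)$. Finally, $1+KP\le K\lambda(1+P/\lambda)$.
\end{IEEEproof}

\section{Lemma~\ref{lem:basic}}

For independent $A,B,S$ in an abelian group,
\begin{equation}\label{eq:kv}
0\le H(A+S+B)-H(A+S)\le H(A+B)-H(A).
\end{equation}
This is the inequality of Kaimanovich and Vershik~\cite{KV}. It follows from data processing, since the two differences are $I(B;A+S+B)$ and $I(B;A+B)$. Including the noise in $A$ shows that it holds for $J$ as well, for sequences that are independent given the gains. For such sequences, in particular,
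\begin{equation}\label{eq:sum}
J(\A)\le J(\A+\B)\le J(\A)+J(\B).
\end{equation}
For a sequence $c$ determined by the gains,
\begin{equation}\label{eq:scale}
J(c\A)\le J(\A)+\tfrac1n\textstyle\sum_t\E\log^+|c(t)|^2 .
\end{equation}
Indeed, replacing $c$ by $c'=\max(1,|c|)$ can only increase $J(c\A)$, and $\A+\Z/c'$ has no more differential entropy than $\A+\Z$.

We may assume that the inputs have zero mean given the gains. Define
\[
\Sm_{ij}=\frac{h_{ii}\X_i+h_{ij}\X_j}{\max(|h_{ii}|,|h_{ij}|)},\qquad y_{ij}=J(\Sm_{ij}).
\]
The sequence $\Sm_{ij}$ has power at most $2\rho$, so $y_{ij}\le C$. Let $\tilde x_k$ be $J(\X_k)$ conditioned also on the messages. The next lemma is a quantitative form of the secrecy penalty and helper arguments of~\cite{XU}.

\begin{lemma}\label{lem:basic}
Reliable codes satisfy the following, up to vanishing terms.
\begin{enumerate}
\item[(a)] $R_i+x_j\le y_{ij}+3\beta\le C+3\beta$ for $i\ne j$.
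\item[(b)] $R_k+\tilde x_k\le x_k+\beta$.
\item[(c)] With confidential messages, $\sum_kR_k\le\sum_{k\ne j}x_k+(2K+1)\beta$ for every $j$.
\item[(d)] With secrecy from an external eavesdropper, whose CSI may be known or unknown, $\sum_kR_k+y_e\le\sum_kx_k+K\beta+\log(K+1)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(a) Reveal all inputs except $\X_i$ and $\X_j$ to receiver $i$. Fano's inequality gives $R_i\le J(h_{ii}\X_i+h_{ij}\X_j)-J(h_{ij}\X_j)$. By~\eqref{eq:scale}, the first term is at most $y_{ij}+2\beta$ and the second is at least $x_j-\beta$.

(b) The message $W_k$ can be decoded from $c\X_k+\Z$, where $c=\max(1,|h_{kk}|)$. So $R_k$ is at most $J(c\X_k)$ minus the same quantity conditioned on $W_k$. By~\eqref{eq:scale}, this is at most $x_k+\beta-\tilde x_k$.

(c) Take $i\ne j$ and let $y=J(\sum_kh_{ik}\X_k)$. Decodability and~\eqref{eq:sum} give $y\ge R_i+x_j-\beta$. By confidentiality, $\Y_i$ carries at most $nR_i$ bits about all the messages together. Applying~\eqref{eq:sum} and~\eqref{eq:scale} conditionally on the messages gives $y\le R_i+\sum_k(\tilde x_k+\beta)$. Now use (b).

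(d) By secrecy, $y_e$ is unchanged by conditioning on the messages. Divide the eavesdropper's signal by $\max_k|g_k|$. By~\eqref{eq:scale} this costs at most $\log(K+1)$, and all gains now have modulus at most one. Thus $y_e\le\sum_k\tilde x_k+\log(K+1)$, and (b) finishes the proof.
\end{IEEEproof}

For symmetric rates, part (a) shows that the slacks~\eqref{eq:slack} satisfy
\begin{equation}\label{eq:slack2}
\delta_j\ge C-y_{ij}\ge0\qquad(i\ne j).
\end{equation}

\section{Lemma~\ref{lem:fast}}

\begin{lemma}\label{lem:fast}
For a fast eavesdropper with unknown CSI and $K\ge3$, we have $y_e+\sum_k\delta_k\ge C-5$.
\end{lemma}

\begin{IEEEproof}
We use an energy estimate, in the spirit of~\cite{Kaufman,DJ}. Condition on $\Hm$. Let primes denote independent copies of the inputs, and let $\E'$ average over these copies only. Put $v(t)=(X_k(t)-X_k'(t))_{k}$.

Given the gains, the density of $\Y_e$ at its observed value is
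\[
\E'\prod_t\pi^{-1}\exp\Big(-\Big|\sum_kg_k(t)v_k(t)+Z_e(t)\Big|^2\Big).
\]
Its mean over the eavesdropper's gains and noise is $\E'\prod_t[\pi(2+\|v(t)\|^2)]^{-1}$. Jensen's inequality gives
\[
ny_e\ge-n\log e-\E\log\E'\prod_t(2+\|v(t)\|^2)^{-1}.
\]

Write $\Sm_i=\Sm_{i,i+1}$, with indices modulo $K$. At each time, $\sum_i|S_i-S_i'|^2\le4\|v\|^2$. By the arithmetic--geometric mean inequality,
\[
\prod_i(1+|S_i-S_i'|^2)^{1/K}\le1+\tfrac4K\|v\|^2\le\tfrac43(2+\|v\|^2).
\]
Finner's inequality~\cite{Finner} states that $\E\prod_if_i\le\prod_i(\E f_i^2)^{1/2}$ when the $f_i\ge0$ are functions of independent variables, each of which appears in two of the $f_i$. Each $\X_k'$ appears in two of the $\Sm_i'$. With $\alpha=2/K<1$, we obtain
\begin{equation}\label{eq:energy}
ny_e\ge-n\log\tfrac{4e}3-\frac12\sum_i\E\log\E'\prod_t\big(1+|S_i(t)-S_i'(t)|^2\big)^{-\alpha}.
\end{equation}

Fix $i$. Let $\mathbf T=\Sm_i+\Z$ and $\psi(\mathbf y)=\E'\prod_t|y(t)-S_i'(t)|^{-2\alpha}$. We have $|T-S_i'|^2\le(1+|S_i-S_i'|^2)(1+|Z|^2)$ and $\E\log(1+|Z|^2)\le1$. So the $i$th expectation in~\eqref{eq:energy} is at most $n\alpha+\E\log\psi(\mathbf T)$.

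Let $Q=\CN(0,(1+2\rho)\mathbf I)$. The variational formula for divergence gives
\[
\E\log\psi(\mathbf T)\le D(P_{\mathbf T}\|Q)+\log\E_Q\psi .
\]
By the power constraint, the divergence has mean at most $n(C-y_{i,i+1})$ over $\Hm$. By~\eqref{eq:slack2}, this is at most $n\delta_{i+1}$. Among discs of a given radius, a centered Gaussian gives the most mass to the centered one. Hence $\E_Q\psi\le[\Gamma(1-\alpha)(1+2\rho)^{-\alpha}]^n$. Substituting in~\eqref{eq:energy},
\[
y_e\ge C-\frac12\sum_k\delta_k-\log\tfrac{4e}3-1-\frac{\log\Gamma(1-\alpha)}{\alpha}.
\]
By convexity of $\log\Gamma$, the last fraction is largest at $\alpha=2/3$. The three constants then sum to less than $5$.
\end{IEEEproof}

\section{Lemma~\ref{lem:dilate}}

For a random element $G$ of an abelian group, with finite entropy and an independent copy $G'$, define its \emph{doubling}
\[
\sigma(G)=H(G+G')-H(G)=I(G';G+G').
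\]
By data processing, applying a homomorphism to $G$ cannot increase $\sigma(G)$. Bounds of the following kind are known~\cite{WSV,MK}; we include a proof.

\begin{lemma}\label{lem:dilate}
For every integer $c\ge1$, we have $H(G+cG')-H(G)\le(1+5\log c)\,\sigma(G)$.
\end{lemma}

\begin{IEEEproof}
Call the left side $f(c)$, and let $G''$ be a third copy. By~\eqref{eq:kv},
\[
H(G+cc'G'')\le H(G+cG')+H(cG'+cc'G'')-H(cG').
\]
By data processing, this gives $f(cc')\le f(c)+f(c')$.

Next, $G+G''+(c+c')G'$ is the sum of $G+cG'$ and $G''+c'G'$, which are independent given $G'$. Its entropy is therefore at most $H(G+G'')+f(c)+f(c')$. Hence $f(c+c')\le f(1)+f(c)+f(c')$.

It follows that $f(2c)\le f(c)+3f(1)$ and $f(2c+1)\le f(c)+5f(1)$. Induction on the binary length of $c$ completes the proof.
\end{IEEEproof}

\section{Lemma~\ref{lem:proj}}

This is the projection inequality behind Theorem~\ref{thm:ee}(c). Let $p$ be prime and put $\Lambda=N\log p$. For a random vector $A$ in $\mathbb F_p^N$, call $\Delta(A)=\Lambda-H(A)$ its \emph{deficiency}.

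\begin{lemma}\label{lem:proj}
Let $(A_r,B_r)$, $1\le r\le14$, be independent pairs of random vectors in $\mathbb F_p^N$, with arbitrary dependence inside each pair. Let $\sigma_r$ be the doubling of the $r$th pair. Let $w=2^q\le p$ with $q\ge1$. For $s$ uniform on $\{0,\dots,w-1\}^4\times\{0,1\}^{10}$,
\[
\E_s\,\Delta\Big(\sum_{r=1}^{14}(A_r+s_rB_r)\Big)\le\sum_{r=1}^{14}\Big(\frac38\sigma_r+\frac12\Delta(B_r)\Big)+\frac\Lambda{w^4}.
\]
\end{lemma}

\begin{IEEEproof}
Write $V_s=\sum_{r\le4}(A_r+s_rB_r)$. The main step is to show that
\begin{equation}\label{eq:four}
\E_s\Delta(V_s)\le\sum_{r\le4}\big(384\,\sigma_r+2\Delta(B_r)\big)+\Lambda/w^4 .
\end{equation}
We work with arrays that assign a vector in $\mathbb F_p^N$ to each of the $W=w^4$ points of the grid $\{0,\dots,w-1\}^4$. We start from independent copies of the $V_s$, add noise that costs little entropy, and show that the result is nearly uniform.

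\emph{Boxes and slices.} At step $0$, partition the grid into single points. Write each step $l=1,\dots,4q$ as $l=4(j-1)+r$ with $1\le r\le4$. At step $l$, merge the boxes of step $l-1$ in adjacent pairs along direction $r$. A box of step $l$ has $2^l$ points and side $2^j$ in direction $r$.

A \emph{slice} of step $l$ is a subset of one such box obtained by fixing $s_r$. The number of slices of step $l$ is
\begin{equation}\label{eq:count}
n_l=W2^{j-l}\le8^{1-j}W .
\end{equation}
For $l=r-4\le0$, let the direction be $r$ and let the slices be the single points. Then each slice of a step $l\ge1$ is a union of at most $8$ slices of step $l-4$.

\emph{Three kinds of arrays.} All random choices below are independent.
\begin{itemize}
\item The array $\mathbf U_l$, $l\ge0$, takes one uniform value on each box of step $l$.
\item The array $\mathbf E_l$, $l\ge-3$, equals a fresh copy of $A_r+s_rB_r$ on each slice of step $l$.
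\item The array $\mathbf P_l$, $l\ge1$, is defined on each box of step $l$ as follows. Write $s_r=s_0+i$ with $0\le i<2^j$, take fresh copies $(A^{(m)},B^{(m)})$ of the $r$th pair, and put
\[
\mathbf P_l(s)=\sum_{m=0}^{2^j-2}i^m\big(A^{(m)}+s_rB^{(m)}\big).
\]
\end{itemize}
Let $\mathbf T=\mathbf U_{4q}+\sum_{l\ge1}\mathbf P_l+\sum_{l\ge-3}\mathbf E_l$. We bound $H(\mathbf T)$ from both sides.

\emph{Lower bound.} On a box of step $l$, the array $\mathbf U_l+\mathbf P_l$ is a polynomial in $i$ of degree less than $2^j$. Put $\tilde A^{(m)}=A^{(m)}+s_0B^{(m)}$. From the highest degree down, the coefficients are
\[
B^{(2^j-2)},\quad B^{(2^j-3)}+\tilde A^{(2^j-2)},\quad\dots,\quad B^{(0)}+\tilde A^{(1)},\quad U+\tilde A^{(0)},
\]
with $U$ uniform. Each coefficient contains a summand, a copy of $B_r$ or $U$, that is independent of its other summand and of the preceding coefficients. Their joint entropy is therefore at least $2^j(\Lambda-\Delta(B_r))$. Since $2^j\le p$, the values of the polynomial determine its coefficients.

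So $\mathbf U_l+\mathbf P_l$ has entropy within $n_l\Delta(B_r)$ of the maximum for arrays that are constant on the slices of step $l$. The array $\mathbf U_{l-1}$ is also constant on these slices. Adding it thus raises the entropy by at most $n_l\Delta(B_r)$. By~\eqref{eq:kv}, for any independent array $\mathbf R$,
\[
H(\mathbf U_{l-1}+\mathbf R)\le H(\mathbf U_{l-1}+\mathbf U_l+\mathbf P_l+\mathbf R)\le H(\mathbf U_l+\mathbf P_l+\mathbf R)+n_l\Delta(B_r).
\]
Start from $H(\mathbf U_0)=W\Lambda$, and apply this with $\mathbf R=\mathbf P_1+\dots+\mathbf P_{l-1}$ for $l=1,\dots,4q$. By~\eqref{eq:count},
\begin{equation}\label{eq:Tlow}
H(\mathbf T)\ge W\Lambda-2W\sum_{r\le4}\Delta(B_r).
\end{equation}

\emph{Upper bound.} The array $\mathbf E_{-3}+\dots+\mathbf E_0$ has independent entries distributed as the $V_s$, so its entropy is $\sum_sH(V_s)$. Add the arrays $\mathbf P_l+\mathbf E_l$ in the order $l=1,2,\dots$. At step $l$, the running sum already contains the independent summand $\mathbf E_{l-4}$. By~\eqref{eq:kv}, the entropy rises by at most
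\[
H(\mathbf E_{l-4}+\mathbf P_l+\mathbf E_l)-H(\mathbf E_{l-4}).
\]

All three arrays are constant on the slices of step $l-4$, and $\mathbf E_{l-4}$ is independent across these slices. The rise is therefore at most the sum of the rises on the individual slices, of which there are at most $8n_l$.

On one slice, $\mathbf E_{l-4}$ is a copy of $G=A_r+s_rB_r$, and $\sigma(G)\le\sigma_r$. We add to it $2^j$ independent copies of $G$, with coefficients $1$ and $i^m\le2^{jm}$ for $0\le m\le2^j-2$. By~\eqref{eq:kv} and Lemma~\ref{lem:dilate}, this costs at most $(2^j+\frac52j4^j)\sigma_r\le3j4^j\sigma_r$.

By~\eqref{eq:count}, step $l$ costs at most $192\,Wj2^{-j}\sigma_r$. These costs are summable, since $\sum_jj2^{-j}=2$. This is the reason for using four directions. Adding $\mathbf U_{4q}$ costs at most $\Lambda$, so
\begin{equation}\label{eq:Tup}
H(\mathbf T)\le\sum_sH(V_s)+384\,W\sum_{r\le4}\sigma_r+\Lambda .
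\end{equation}
Inequalities~\eqref{eq:Tlow} and~\eqref{eq:Tup} prove~\eqref{eq:four}.

\emph{Reducing the constant.} If $V$ is independent of $(A,B)$, then
\[
H(V+A)+H(V+A+B)\ge H(V+A,B)\ge H(V)+H(B).
\]
So the mean of $\Delta(V+A+sB)$ over $s\in\{0,1\}$ is at most $\frac12\Delta(V)+\frac12\Delta(B)$. Apply this to each of the ten remaining pairs, and note that $384/2^{10}=3/8$.
\end{IEEEproof}

\section{Lemma~\ref{lem:slow}}

\begin{lemma}\label{lem:slow}
For a slow eavesdropper with unknown CSI and $K\ge28$, we have $y_e+\sum_k\delta_k\ge C-O(\beta+\log(2+C))$, uniformly in $n_1$.
\end{lemma}

\begin{IEEEproof}
We may assume $C\ge8$, since the left side is nonnegative. Put $\theta=\beta+\log C$. Choose a prime $p\in[2^{C/2},2^{C/2+1}]$ and a power of two $w\in[C,2C)$, so that $w\le p$. Let $\tau=1/(wC)$.

Let $[\cdot]$ round real and imaginary parts to integers. We use the following standard fact. If an integer vector $\mathbf Q$ is within mean square distance $n\lambda$ of a function of $T$, then $H(\mathbf Q\mid T)\le n\log(1+\lambda)+O(n)$. Together with the Gaussian maximum entropy bound, it gives
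\begin{equation}\label{eq:round}
\big|\tfrac1nH(\mathbf Q)-J(\A)\big|\le\log(1+\lambda)+O(1)\qquad\text{if }\E\|\mathbf Q-\A\|^2\le n\lambda .
\end{equation}
Here and below, entropies are conditioned on all gains.

Number the users so that $\delta_1\ge\delta_2\ge\cdots$. For $r\le14$ and $(j,k)=(2r-1,2r)$, define vectors in $\mathbb F_p^{2n}$ by
\[
A_r=[g_j\X_j+g_k\X_k]\bmod p,\qquad B_r=[\tau\Sm_{jk}]\bmod p .
\]
Given the gains, these pairs are independent. We apply Lemma~\ref{lem:proj} for each value of the gains and average. Note that $nC\le\Lambda\le n(C+2)$. Three quantities must be estimated.

\emph{The deficiency of $B_r$.} By~\eqref{eq:scale} and~\eqref{eq:round}, $H([\tau\Sm_{jk}])\ge n(y_{jk}-O(\theta))$. Reduction modulo $p$ loses $O(n)$ bits, because the quotient has mean square norm $O(n)$. By~\eqref{eq:slack2},
\begin{equation}\label{eq:est1}
\Delta(B_r)\le n(\delta_k+O(\theta)).
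\end{equation}

\emph{The doubling.} Take a receiver $i\notin\{j,k\}$ and reveal to it all inputs other than $\X_i,\X_j,\X_k$. The remaining signal has $J$ at most $\log(1+3\rho)+3\beta$. Decodability at rate $R$ therefore gives
\[
J(h_{ij}\X_j+h_{ik}\X_k)\le C-R+O(\theta).
\]
Let primes denote copies that are independent given the gains. By~\eqref{eq:kv},
\[
J\big(h_{ij}(\X_j+\X_j')\big)\le2J(h_{ij}\X_j+h_{ik}\X_k)-J(h_{ik}\X_k).
\]
With~\eqref{eq:scale}, this yields $J(\X_j+\X_j')-x_j\le\delta_j+\delta_k+O(\theta)$. The same bound holds with $j$ and $k$ exchanged.

The pair $(A_r,B_r)$ is a homomorphic image of
\[
G=\big([\X_j],\,[\X_k],\,[g_j\X_j+g_k\X_k],\,[\tau\Sm_{jk}]\big).
\]
By~\eqref{eq:round}, $H(G)\ge n(x_j+x_k-O(1))$. The last two components of $G+G'$ are within mean square distance $O(n)$ of known linear functions of the first two. Hence $H(G+G')\le n(J(\X_j+\X_j')+J(\X_k+\X_k')+O(1))$, and
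\begin{equation}\label{eq:est2}
\sigma_r\le n(2\delta_j+2\delta_k+O(\theta)).
\end{equation}

\emph{The projections.} The vector $\sum_r(A_r+s_rB_r)$ is the reduction of an integer vector that lies within $O(w)$ per coordinate of
\[
\mathbf V_s=\sum_{k\le28}(g_k+\mu_k)\X_k .
\]
Here the shifts $\mu_k$ depend only on $s$ and $\Hm$, are constant on blocks, and satisfy $|\mu_k|\le w\tau=1/C$.

By Pinsker's inequality, the shifted gains of one block are, given $\Hm$, within total variation distance $4/C$ of standard Gaussian gains. Couple the two block by block, independently of the inputs given $\Hm$. The blocks on which they agree carry at most $nJ(\mathbf V_0)\le ny_e$ bits. By the power constraint, the other blocks carry at most $n(\frac4C\log(1+28\rho)+O(1))=O(n)$ bits. By~\eqref{eq:round}, for every $s$,
\begin{equation}\label{eq:est3}
H\Big(\sum_r(A_r+s_rB_r)\Big)\le n(y_e+O(\theta)).
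\end{equation}

Insert~\eqref{eq:est1}--\eqref{eq:est3} in Lemma~\ref{lem:proj}. Since $\Lambda/w^4=O(n)$, we get
\[
C-y_e\le\sum_{r=1}^{14}\Big(\frac34(\delta_{2r-1}+\delta_{2r})+\frac12\delta_{2r}\Big)+O(\theta)\le\sum_k\delta_k+O(\theta),
\]
where the last step uses $0\le\delta_{2r}\le\delta_{2r-1}$.
\end{IEEEproof}

\end{document}
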